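\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}

\title[Automorphism groups of triangular biembeddings]{Triangular biembeddings of complete graphs: their possible automorphism groups and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical triangular embeddings of complete graphs, like the biembeddings that Archdeacon obtained from Heffter arrays, are built around a group of symmetries chosen in advance. We ask which groups can play this role.

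For every sufficiently large $n$, we classify the permutation groups that occur as the color-preserving automorphism group of an orientable biembedding of two Steiner triple systems of order $n$. For instance, every large group of order $n\equiv 7\pmod{12}$ acts regularly on such a biembedding, while for $n\equiv 3\pmod{12}$ there are exactly two families of exceptions. We also classify the orientation preserving groups of arbitrary orientable triangular embeddings of $K_n$, provided that no element has more than $\varepsilon n$ square roots. Each group $G$ in these classifications is the full automorphism group of $n^{(1/3+o(1))n^2/|G|}$ non-isomorphic embeddings.

As applications, we show that every finite group is the full automorphism group of a minimum genus embedding of a complete graph, and we find all large $n$ for which $K_n$ has a vertex-transitive orientable triangular embedding.
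\end{abstract}
\maketitle

\section{Introduction}
A \emph{Steiner triple system} of order $n$ is a partition of the edges of the complete graph $K_n$ into triangles. Pairs of such systems appear on surfaces in the following way. All the surfaces in this paper are closed and orientable.

\begin{defin}
A cellular embedding of $K_n$ is \emph{triangular} if every face is a triangle. It is a triangular \emph{biembedding} if, moreover, the faces can be colored black and white so that every edge lies on one face of each color.
\end{defin}

The two color classes of a triangular biembedding are Steiner triple systems; see the survey \cite{GG}. A triangular embedding has minimum genus and, by the Map Color Theorem \cite{R}, one exists exactly when $n\equiv 0,3,4,7\pmod{12}$.

The proof of that theorem prescribes a group of automorphisms, and the choice of the group is delicate. The group $\Z_n$ works for $n\equiv 7\pmod{12}$, whereas for $n\equiv 3\pmod{12}$ one uses a cyclic group with three orbits. For $n\equiv 0\pmod{12}$, Terry, Welch and Youngs \cite{TWY} used non-abelian groups, and Pengelley and Jungerman \cite{PJ} later used cyclic groups with four orbits. Archdeacon \cite{A} introduced Heffter arrays as a general source of biembeddings with a regular cyclic group. Costa \cite{C} extended this construction to quasi-Heffter arrays and proved that the cyclic group is then almost always the full automorphism group, although larger groups do occur \cite{CM}.

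These results lead to the question of which groups are possible at all. The embeddings of $K_n$ with the largest possible symmetry were classified by Biggs \cite{Bi} and by James and Jones \cite{JJ}, and large families of triangular embeddings have been constructed, see for instance \cite{BGGS, GK, GKo, KV}. It is also known that every finite group is the automorphism group of some Steiner triple system \cite{Me}, of some map \cite{SS}, and of some strong embedding of a regular graph \cite{AGW}. To our knowledge, for triangular embeddings of complete graphs only particular families of groups have been realized. We will answer the question in terms of the following definition, where $G'$ denotes the commutator subgroup of $G$.

\begin{defin}\label{def:adm}
Let $G$ be a permutation group on $n$ points with $m$ orbits, and let $E$ be the subgroup generated by its elements of order $3$. We call $G$ \emph{admissible} if:
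\begin{itemize}
\item[(a)] $n\equiv 0,3,4,7\pmod{12}$,
\item[(b)] no non-identity element fixes two points, and every point stabilizer is cyclic of order $1$, $2$, $3$ or $6$,
\item[(c)] if $n$ is even and $m$ is odd, the number of involutions of $G$ is $3$ modulo $4$,
\item[(d)] if $G$ is semiregular (i.e. all stabilizers are trivial), none of the following occurs:
\begin{itemize}
\item[(d1)] $m=1$ and $E\cong\Z_3$,
\item[(d2)] $m=1$, $E\cong \Z_3^2$ and $E\cap G'=1$,
\item[(d3)] $m=2$, $E\cong\Z_3$ and $E\cap G'=1$.
\end{itemize}
\end{itemize}
\end{defin}

\begin{ex}
Let $G$ be cyclic and semiregular. If $n\equiv 7\pmod{12}$, it is always admissible. If $n\equiv 3\pmod{12}$, then (d1) forces $m\geq 3$. If $n\equiv 0\pmod{12}$, the values $m=1,2,3$ are excluded by (d1), (d3) and (c) respectively, while $m=4$ is admissible. These are the numbers of orbits in the classical constructions recalled above; see \cite{PJ,R} for obstructions of this kind in the cyclic case.
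\end{ex}

Our main result, Theorem \ref{thm:bi}, states that for large $n$ a permutation group is the color-preserving automorphism group of a triangular biembedding of $K_n$ if and only if it is admissible and both its degree and its order are odd. For embeddings that need not be $2$-colorable, let $s(G)$ be the largest number of square roots of an element of $G$, so that $s(G)=1$ when $|G|$ is odd. Theorem \ref{thm:main} states that, for an absolute constant $\varepsilon>0$ and large $n$, a group with $s(G)\leq\varepsilon n$ acts on a triangular embedding of $K_n$, preserving the orientation, if and only if it is admissible. Some linear bound on $s(G)$ is needed here, see Remark \ref{rem:limits}. In both theorems $G$ is the full automorphism group of almost all the embeddings on which it acts, and there are $n^{(1/3+o(1))n^2/|G|}$ of them up to isomorphism.

Section 2 describes the embeddings combinatorially, and Section 3 shows that admissibility is necessary. The embeddings are constructed in Sections 4 and 5. In Section 6 we count them and deduce the main theorems and their applications.

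The construction uses the absorption method, and several ingredients have earlier sources. Our absorbers follow the transformers of \cite{BKLO} and the distributive absorption of \cite{Mo}, Lemma \ref{lem:frac} is a version of the regularity boosting of \cite{GKLO}, and octahedral trades are used in \cite{Ke}. From the work of M\"uyesser and Pokrovskiy on the Hall--Paige conjecture \cite{MP} we take the ideas of absorbing pairs with a constant product, of correcting a product by a few commutators, and of using routing networks. We have to do all this for an arbitrary action, and in such a way that the triangles around each vertex form a single cycle.

\section{Triangular Embeddings and their Quotients}
Let $\Omega$ be the vertex set of $K_n$, where $n>3$. A \emph{dart} is an ordered pair $x=(u,v)$ of distinct points, with \emph{tail} $u$, \emph{head} $v$ and \emph{reverse} $\iota(x)=\bar x=(v,u)$. The \emph{triangle} $(u,v,w)=(v,w,u)$ consists of the darts $(u,v)$, $(v,w)$ and $(w,u)$. A \emph{packing} is a set of dart-disjoint triangles; it is a \emph{decomposition} of the set of darts that it covers.

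Given a packing, let $\varphi$ send each covered dart to the next dart of its triangle, and set $\rho=\varphi\circ\iota$. This partial permutation preserves tails: the triangle $(u,v,w)$ contributes, at $v$, the \emph{arc} $(v,u)\to(v,w)$ of $\rho$. A dart $x$ has an incoming arc exactly when $x$ is covered, and an outgoing arc exactly when $\bar x$ is covered. The packing is \emph{acyclic} if $\rho$ has no cycle. The usual description of embeddings by rotations (see \cite{GG}) now reads as follows.

\begin{defin}
A \emph{triangular embedding} $\Pi$ of $K_n$ is a decomposition of the set of all darts such that, for each $v\in\Omega$, the darts with tail $v$ form one cycle of $\rho$. A permutation of $\Omega$ is an \emph{orientation preserving} automorphism if it maps the triangles of $\Pi$ to triangles of $\Pi$, and an \emph{orientation reversing} one if it maps them to reverses of triangles of $\Pi$. We write $\Aut^+(\Pi)$ for the group of the former and $\Aut(\Pi)$ for the group of all automorphisms.
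\end{defin}

Since $\varphi$ and $\iota$ generate a transitive group on the darts, $\Aut^+(\Pi)$ acts freely on the darts.

Now let $G$ be any permutation group on $\Omega$ that acts freely on the darts. The word \emph{invariant} will always refer to $G$. The number of orbits of darts is
$$N=\frac{n(n-1)}{|G|}.$$
We write $[x]$ for the orbit of $x$. A dart $x$, or its edge, is \emph{self-paired} if $[x]=[\bar x]$; in this case $x$ is reversed by a unique element of $G$, which is an involution. Let $e$ be the number of orbits of self-paired darts. A triangle is \emph{short}, with \emph{label} $a$, if it has the form $(u,au,a^2u)$ where $a\in G$ has order $3$. In an invariant packing, every triangle is either short or has its darts in three different orbits. Conversely, the translates of a triangle of either kind form a packing.

We write $G/G'$ additively and denote by $\tilde g$ the class of $g$. A (partial) permutation $\psi$ of the darts that commutes with $G$ induces one, $\hat\psi$, on their orbits. Suppose $\psi$ is a permutation. If $[x]$ lies on a cycle of $\hat\psi$ of length $\ell$, then $\psi^\ell(x)=gx$ for some $g\in G$, which we call the \emph{holonomy} of the cycle; it is defined up to conjugacy. Let $\sigma(\psi)\in G/G'$ be the sum of the classes of the holonomies of all the cycles of $\hat\psi$.

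\begin{lem}\label{lem:id}
Consider an invariant decomposition of the set of all darts, with $f$ orbits of short triangles whose labels are $a_1,\dots,a_f$. Then:
\begin{itemize}
\item[1)] $f\equiv N\pmod 3$,
\item[2)] the number of cycles of $\hat\rho$ is congruent to $(N+e)/2$ modulo $2$,
\item[3)] $\sigma(\rho)=\sigma(\iota)+\tilde a_1+\dots+\tilde a_f$, and $2\sigma(\iota)=0$.
\end{itemize}
\end{lem}
\begin{proof}
The permutation $\hat\varphi$ has $f$ fixed points and its other cycles have length $3$. This gives (1). It also shows that $\hat\rho$ has the same sign as $\hat\iota$, which is a product of $(N-e)/2$ transpositions, and (2) follows.

As the action on darts is free, there is a function $\mu$ from the darts to $G/G'$ with $\mu(gx)=\tilde g+\mu(x)$. Summing along cycles, we see that $\sigma(\psi)=\sum_{[x]}(\mu(\psi x)-\mu(x))$. Hence $\sigma$ is a homomorphism. The cycles of $\hat\varphi$ of length $3$ have trivial holonomy, so $\sigma(\varphi)=\sum\tilde a_j$, and (3) follows.
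\end{proof}

\begin{ex}
The translates under $\Z_7$ of $(0,1,3)$ and $(0,3,2)$ form the biembedding of $K_7$ in the torus. At the vertex $0$ we have $\rho(0,u)=(0,5u)$. Let $G$ be the group of order $21$ generated by the translations and by $u\mapsto 2u$. Then $N=2$ and $e=0$, and both triangles are short, with labels $u\mapsto 2u+1$ and $u\mapsto 2u+3$. The only cycle of $\hat\rho$ has holonomy $u\mapsto 4u$, in agreement with Lemma \ref{lem:id}(3).
\end{ex}

\section{On the Automorphism group}
In this section we prove that admissibility is necessary, and then we translate it into the form needed for the construction. We keep writing $m$ for the number of orbits of $G$ on $\Omega$, and we denote by $i$ the number of involutions of $G$.

\begin{lem}\label{lem:str}
Let $G$ act freely on the darts, with cyclic point stabilizers. Let $z$ be a point whose stabilizer $C$ has the largest order, say $d$. Then all the orbits other than that of $z$ are regular, $n\equiv 1\pmod d$, and
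$$m':=dn/|G|=1+d(m-1).$$
Moreover, if $d>1$, then $C$ maps isomorphically onto $G/G'$.
\end{lem}
\begin{proof}
An orbit with stabilizers of order $d_1>1$ accounts for $|G|(d_1-1)/d_1\geq |G|/2$ non-identity elements that fix one of its points. No such element fixes two points, so there is at most one such orbit. This gives the formula for $m'$, and $d$ divides $n-1$ because $C$ is semiregular on $\Omega\setminus\{z\}$.

Let $d>1$. Either $G=C$, or $G$ is a Frobenius group with complement $C$ and a kernel $K$. In the second case, for $1\neq c\in C$ the map $k\mapsto[k,c]$ is a bijection of $K$. Thus $K=G'$.
\end{proof}

From now on $z$, $C$ and $d$ have this meaning. If $d$ is even, then $n$ is odd, every involution fixes one point and $i=|G|/d$. If $d$ is odd, no involution fixes a point. Therefore
\begin{equation}\label{eq:e}
e=(n-1)/d\ \text{ if $d$ is even},\qquad e=in/|G|\ \text{ if $d$ is odd}.
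\end{equation}

\begin{lem}\label{lem:par}
Let $G$ satisfy conditions $(a)$ and $(b)$ of Definition \ref{def:adm}. Then $(N+e)/2\equiv m\pmod 2$ if and only if condition $(c)$ holds.
\end{lem}
\begin{proof}
If $d$ is even, then $n\equiv 3\pmod 4$, condition (c) is empty and $e$ is odd. As $N=m'e$, we get $(N+e)/2=e\,(1+\frac d2(m-1))\equiv m\pmod 2$.

If $d$ is odd, then $m'\equiv m\pmod 2$ and $N+e=m'(n-1+i)/d$, so the congruence says that $4$ divides $m'(n+i-3)$. If $|G|$ is odd this holds, because $i=0$ and either $n\equiv 3\pmod 4$ or $4\mid m'$; condition (c) is then empty. If $|G|$ is even, then $4\mid n$ and $i$ is odd, and the congruence holds exactly when $m$ is even or $i\equiv 3\pmod 4$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\Pi$ is a triangular embedding of $K_n$, every subgroup $G$ of $\Aut^+(\Pi)$ is admissible.
\end{prop}
\begin{proof}
Condition (a) follows from Euler's formula. The stabilizer of a point commutes with the cycle of $\rho$ at that point. Hence it is cyclic, and it is generated by the holonomy of the corresponding cycle of $\hat\rho$. By Lemma \ref{lem:str}, $\sigma(\rho)$ has order $d$. By Lemma \ref{lem:id}(3), $6\sigma(\rho)=0$. This proves (b). Since $\hat\rho$ has $m$ cycles, (c) follows from Lemmas \ref{lem:id}(2) and \ref{lem:par}.

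Let $G$ be semiregular. Then $\sigma(\rho)=0$, and multiplying the identity of Lemma \ref{lem:id}(3) by $4$ gives $\sum\tilde a_j=0$. Fix a point $u$ in each orbit. Every orbit of short triangles contains exactly one triangle $(u,au,a^2u)$ with $u$ one of these points and with the dart $(u,au)$ in the given orbit of darts. For a given $u$, the labels $a$ and $a^{-1}$ cannot both occur, since a triangle and its reverse give cycles of $\rho$ of length $2$. In each of the three cases of (d) we have $3\mid n$, so $f\equiv m(n-1)\equiv -m\pmod 3$.

In case (d1) we have $f\leq 1$, which is impossible. In case (d2) we have $f\leq 4$, so $f=2$ and $1\neq a_1a_2\in E\cap G'$. In case (d3) we have $f\leq 2$, so $f=1$ and $1\neq a_1\in E\cap G'$. Both conclusions are contradictions.
\end{proof}

\begin{prop}\label{prop:rev}
Let $\Pi$ be a triangular embedding of $K_n$ with $n\geq 16$. No orientation reversing automorphism fixes a point or interchanges two points. If $n$ is odd, then $\Aut(\Pi)=\Aut^+(\Pi)$. If $\Pi$ is a biembedding, then $n$ is odd and the color-preserving automorphisms form a group of odd order.
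\end{prop}
\begin{proof}
Let $\gamma$ reverse the orientation. If it interchanges $u$ and $v$, and $(u,v,w)\in\Pi$, then it fixes $w$. If it fixes a point, it acts as a reflection on the cycle formed by the other $n-1$ points. So in both cases $\gamma$ is an involution with at most three fixed points. Each pair that it interchanges is consecutive around a fixed point, and a reflection interchanges at most two consecutive pairs. Hence $n\leq 3+12$, a contradiction.

Every orientation reversing automorphism has an odd power whose order is a power of $2$. When $n$ is odd, this power would fix a point. Finally, in a biembedding the colors alternate around each vertex, so $n$ is odd. An orientation preserving involution reverses some dart, and hence it interchanges the two colors.
\end{proof}

For the converse, we begin by choosing the short triangles. In the rest of the paper $\varepsilon>0$ is a sufficiently small absolute constant and $n$ is sufficiently large.

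\begin{defin}
A \emph{seed} is an invariant packing $\cS$ that covers no edge twice and consists of $f\leq 5$ orbits of short triangles, with labels $a_1,\dots,a_f$, such that:
\begin{itemize}
\item[1)] $f\equiv N\pmod 3$, and $f\neq 1$ if $n$ is odd,
\item[2)] $\sigma(\iota)+\sum\tilde a_j$ generates the image of $C$ in $G/G'$.
\end{itemize}
\end{defin}

\begin{prop}\label{prop:seed}
Every admissible group with $s(G)\leq\varepsilon n$ has a seed.
\end{prop}
\begin{proof}
\textbf{CASE 1: $d=1$.} We first show that $\sigma(\iota)=0$. We have $\sigma(\iota)=m\sum_t\tilde t=m\sum_{g\in G}\tilde g$, where $t$ runs over the involutions. So we may assume that $m$ is odd and $|G|$ is even, and then $4$ divides $|G|$. If a linear character $\chi$ satisfied $\prod_g\chi(g)\neq 1$, its kernel would have odd order and the Sylow $2$-subgroups would be cyclic. An element $y$ of order $4$ would then permute the involutions other than $y^2$ in orbits of length $4$, since none of them commutes with $y^2$. This gives $i\equiv 1\pmod 4$, contrary to (c).

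It remains to choose $f\equiv N\pmod 3$ triangles $(u,au,a^2u)$, with $u$ among the representatives of the orbits, such that $\sum \tilde a_j=0$ and the labels used with the same $u$ generate different subgroups. If $3\nmid|G|$ or $3\mid m$, take $f=0$. Otherwise $N\equiv-m\not\equiv0\pmod 3$, and we proceed as follows.
\begin{itemize}
\item[1)] If $m\geq 4$, use the labels $a,a^{-1}$ or $a,a^{-1},a,a^{-1}$ in different orbits.
\item[2)] Let $m=2$, so that $n$ is even. If $\langle a\rangle\neq\langle a'\rangle$ have order $3$, use $a,a'$ in one orbit and their inverses in the other. Otherwise $E\cong\Z_3$ lies in $G'$ by (d), and we use one generator of $E$.
\item[3)] Let $m=1$. If some subgroup $\langle a\rangle$ of order $3$ is not normal, use $a$ and a conjugate of $a^{-1}$ outside $\langle a\rangle$. Otherwise $E\cong\Z_3^r$, and $r\geq 2$ by (d). If $r=2$, by (d) there is $1\neq y\in E\cap G'$, and we use $a$ and $a^{-1}y$ with $a\in E\setminus\langle y\rangle$. If $r\geq 3$, take independent $y_1,y_2,y_3\in E$ and use $y_1$, $y_2$, $y_3$, $y_1y_2$ and $y_1y_2y_3^{-1}$.
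\end{itemize}

\textbf{CASE 2: $d>1$.} Identify $G/G'$ with $C$. If $d=3$, then $\sigma(\iota)=0$. If $d$ is even, then $e$ is odd by \eqref{eq:e} and every involution is conjugate to the one in $C$, so $\sigma(\iota)$ has order $2$. Let $f\in\{2,3,4\}$ be congruent to $N$ modulo $3$.

Suppose that $3\mid d$, let $c\in C$ have order $3$, and consider the $(n-1)/3$ triangles with label $c$. At most $i\leq\varepsilon n$ of them have self-paired edges, since for each involution $t$ the equation $cu=tu$ has at most one solution. A dart lies in at most six short triangles, and an orbit of triangles contains at most two with label $c$. So we can choose $f$ of these triangles on different orbits of edges that are not self-paired. If $f=3$ we reverse one of them. Then $\sum\tilde a_j$ has order $3$, as required.

Suppose that $d=2$. If $3\nmid|G|$, then $3\mid N$ and the empty packing is a seed. Otherwise, $|G|/2=i\leq\varepsilon n$ gives $m\geq 5$, and we take one short triangle in each of $f$ regular orbits.
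\end{proof}

\section{Absorbing sets}
In this section and the next one, $G$ is admissible and $s(G)\leq\varepsilon n$. The constants in $O(\cdot)$ are absolute, $\tilde O(\cdot)$ also hides powers of $\log n$, and all the estimates are uniform in $G$. We use the inequalities of Chernoff--Hoeffding and McDiarmid in their standard forms.

Whenever we choose an edge, a dart or a triangle, all its translates are chosen with it. An invariant set of edges is \emph{$\eta$-bounded} if at most $\eta n$ of them meet any point, and a set of darts is $\eta$-bounded if its set of edges is. Since stabilizers have order at most $6$, we have $m|G|\leq 6n$, and an orbit of edges has at most $12$ members at any point.

\begin{lem}\label{lem:gen}
Given at most $12$ distinct points $u_j$, for all but $O(\varepsilon n)$ points $w$ the edges $u_jw$ lie in different orbits and are not self-paired.
\end{lem}
\begin{proof}
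If $w$ fails, then either $w$ is the fixed point of an element $g\neq 1$ with $gu_j=u_k$, or $w=gu_j$ for an element $g$ with $g^2u_j=u_k$, where possibly $j=k$. For given $j,k$ there are at most $6$ elements of the first kind and $6s(G)$ of the second.
\end{proof}

All our configurations will be placed by the next lemma.

\begin{lem}\label{lem:greedy}
There is an absolute constant $C_0$ with the following property. Let $1/n\leq\beta\leq 1$, and let $F$ be a graph with at most $\beta mn$ vertices and maximum degree at most $\Lambda$. Let its vertex set be partitioned into independent sets $B_0,B_1,B_2,\dots$, where $B_0$ consists of the \emph{roots} and the other sets are the \emph{blocks}. Assume that:
\begin{itemize}
\item[a)] each block has at most $3$ vertices and sends at most $12$ edges to earlier sets,
\item[b)] the roots are mapped to $\Omega$, at most $\beta n$ to each orbit, and roots adjacent to the same block have different images,
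\item[c)] whenever the earlier neighbors of a block $B$ are placed injectively, we are given a list of at least $\kappa n$ injective maps $B\to\Omega$, each of which puts the edges from $B$ to earlier sets in different orbits, and no point is used by more than $\Lambda$ maps of the list.
\end{itemize}
If $\kappa\geq C_0\Lambda^2\sqrt\beta$, we can place the blocks in turn, with at least $\kappa n/2$ choices from the list each time, so that all the edges of $F$ go to different orbits and these orbits form an $O(\Lambda\sqrt\beta)$-bounded set.
\end{lem}
\begin{proof}
Call an orbit of points \emph{full} once it has received $\sqrt\beta n$ vertices. We never use a full orbit. Hence each orbit receives at most $\sqrt\beta n+3$ vertices, and the edges used so far are always $O(\Lambda\sqrt\beta)$-bounded. The full orbits contain at most $\sqrt\beta m|G|\leq 6\sqrt\beta n$ points.

When placing $B$, we forbid the points of the full orbits and the points joined by a used edge to the image of an earlier neighbor of $B$. We also forbid the images of the $O(\Lambda)$ placed vertices that are adjacent to some later block adjacent to $B$; this keeps the earlier neighbors of every block injectively placed. In total $O(\Lambda\sqrt\beta n)$ points are forbidden, and they exclude at most $\kappa n/2$ maps of the list.
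\end{proof}

We say that a configuration is added \emph{freely} when we apply Lemma \ref{lem:greedy} with blocks of size one, listing all the points for which the new edges lie in different orbits, are not self-paired, and have not been used or excluded before. As long as the used and excluded edges are $O(\varepsilon)$-bounded, Lemma \ref{lem:gen} allows us to take $\kappa=1/2$. Different occurrences of an old point are treated as different roots. Thus, if we freely attach boundedly many pieces of bounded size to each orbit of an $\eta$-bounded set, where $1/n\le\eta\leq\varepsilon$, the new edges are $O(\sqrt\eta)$-bounded.

If $G$ is semiregular, fix $\lambda:\Omega\to G/G'$ with $\lambda(gu)=\tilde g+\lambda(u)$. The \emph{voltage} of a dart $(u,v)$ is $\lambda(v)-\lambda(u)$, and it depends only on the orbit of the dart.

\begin{defin}
An invariant set of darts is \emph{divisible} if:
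\begin{itemize}
\item[1)] it is \emph{balanced}, i.e. every point is the tail and the head of equally many of its darts,
\item[2)] its number of orbits is a multiple of $3$,
\item[3)] in case $G$ is semiregular, the voltages of its orbits sum to zero.
\end{itemize}
\end{defin}

The orbits of the darts of a closed walk, if they are distinct and their number is a multiple of $3$, form a divisible set. Disjoint unions of divisible sets, and differences of nested ones, are divisible.

Given an ordered triple $T=(v_0,v_1,v_2)$ of distinct points, with indices modulo $3$, a \emph{wedge of type $j$ on $T$} is a path $v_j\to u\to v_{j-1}$ with $u\notin T$.

\begin{lem}\label{lem:res}
Fix $0<b<1/4$, set $p=n^{-b/20}$, and let $X$ be an $\varepsilon$-bounded set of edges. There are a family of \emph{base triples} and a set of wedges on them, the \emph{reservoir}, such that:
\begin{itemize}
\item[1)] each orbit of points meets $O(\log^2n)$ base triples, each base triple carries $O(pn)$ reservoir wedges, and the edges of the reservoir are $\tilde O(p)$-bounded,
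\item[2)] these edges lie in different orbits, outside $X$, and are not self-paired,
\item[3)] for any distinct points $y_1,\dots,y_6$ there are at least $p^6n$ pairs $(T,g)$, with $T$ a base triple and $g\in G$, such that, writing $gT=(v_0,v_1,v_2)$, the paths $v_j\to y_j\to v_{j-1}$ $(1\leq j\leq 6)$ are the images under $g$ of six different reservoir wedges on $T$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $m\lceil\log^2n\rceil$ base triples independently and uniformly. An orbit has at most $6n/m$ points, so with high probability each orbit meets $O(\log^2n)$ of them.

Call $(T,g)$ \emph{good} for $y_1,\dots,y_6$ if $gT$ avoids these points and the twelve edges in (3) lie in different orbits, outside $X$, and are not self-paired. For fixed $g$ the triple $gT$ is uniform. Applying Lemma \ref{lem:gen} to its three points in turn, we see that $(T,g)$ is good with probability $1-O(\varepsilon)$. Each base triple contributes between $0$ and $|G|$ good pairs. By Hoeffding's inequality and a union bound, we can fix the base triples so that every sextuple has at least $\frac12n\log^2n$ good pairs.

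Now select each wedge on a base triple independently with probability $p$. Keep a selected wedge if its two edges satisfy (2) and it shares no orbit of edges with another selected wedge. Then (2) holds, and (1) holds with high probability by Chernoff's inequality. A wedge shares an orbit with $O(\log^2n)$ others, so the six wedges of a good pair are all kept with probability at least $p^6/2$. For a fixed sextuple, the number of good pairs for which this happens depends on $\tilde O(n)$ selections, each of which changes it by $\tilde O(1)$. McDiarmid's inequality and a union bound give (3).
\end{proof}

We need two classical facts. The first one is the existence of Bene\v{s} networks (see \cite[Section 3.2]{Le}). For each power of two $M\geq 2$ there is an acyclic digraph with $O(M\log M)$ nodes and maximum degree at most $4$, having $M$ sources (\emph{inputs}) and $M$ sinks (\emph{outputs}), in which any $k$ inputs can be joined to any $k$ outputs by $k$ node-disjoint paths.

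The second one is Gallagher's bound \cite{Ga}: every $g\in G'$ is a product of $k$ commutators as soon as $4^k\geq|G|$. Indeed, the number of such expressions is $|G|^{2k-1}\sum_\chi\chi(g)\chi(1)^{1-2k}$. The linear characters contribute at least $1$ to the sum, and the others contribute less than $4^{-k}|G|$ in absolute value.

\begin{prop}\label{prop:abs}
Fix $0<b<1/4$ and let $X$ be an $\varepsilon$-bounded set of edges. There is a divisible, $o(1)$-bounded set $R$ of darts that meets every point, avoids the edges of $X$, contains no two opposite darts, and has the following property.

If $Y$ is a divisible, $n^{-b}$-bounded set of darts disjoint from $R$, then $R\cup Y$ has an invariant decomposition with no short triangles, in which every triangle has at least two darts in $R$.
\end{prop}
\begin{proof}
\textbf{STEP 1: the set $R$.} Take the reservoir of Lemma \ref{lem:res}. Let $M=O(pn)$ be a power of two that is at least the number of reservoir wedges on any base triple. For each base triple $(v_0,v_1,v_2)$ and each type $j$, take a Bene\v{s} network with $M$ inputs. Assign to every node $\nu$ a wedge $W_\nu$ of type $j$: the reservoir wedges of this type go to distinct inputs, and all the other nodes get new wedges. Assign also to every node $\nu$ that is not an input a new path $Q_\nu$ of length $4$ from $v_{j-1}$ to $v_j$. The new wedges and paths are added freely, avoiding $X$.

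We call \emph{hexagons} the following closed walks of length $6$:
\begin{itemize}
\item[1)] $W_\nu Q_{\nu'}$, for each arc $\nu\to\nu'$ of a network,
\item[2)] $W_\nu Q_\nu$, for each node $\nu$ that is not an input,
\item[3)] for each base triple and each $k\leq M$, the union of the wedges at the $k$-th outputs of its three networks.
\end{itemize}
Each dart lies in $O(1)$ hexagons. For every hexagon $U=(u_1,\dots,u_6)$ we freely add six vertices $w_1,\dots,w_6$ and the set $Z_U$ of the $21$ darts of the triangles
$$(u_k,w_{k-1},w_k)\quad(k\in\Z_6),\qquad (w_1,w_5,w_3).$$
These triangles decompose $Z_U$, while $Z_U\cup U$ is decomposed by
$$(u_k,u_{k+1},w_k)\quad(k\in\Z_6),\qquad (w_1,w_2,w_3),\quad(w_3,w_4,w_5),\quad(w_5,w_6,w_1).$$
Let $R$ consist of the darts of all the $W_\nu$, $Q_\nu$ and $Z_U$. It is $\tilde O(p^{1/4})$-bounded, and it meets every point by Lemma \ref{lem:res}(3).

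Call a set of reservoir wedges \emph{even} if, on each base triple, it has equally many wedges of the three types. We claim that $R$, after the removal of an even set, has an invariant decomposition with no short triangles. On a given base triple, the three networks retain the same number $k$ of input wedges. In each network, join these inputs to the first $k$ outputs by disjoint paths. Take the hexagons (1) of the arcs on these paths, the hexagons (2) of the nodes that are neither inputs nor on these paths, and the first $k$ hexagons (3). They partition the remaining wedges $W_\nu$ and the paths $Q_\nu$. We decompose $Z_U\cup U$ for these hexagons and $Z_U$ for all the others, which proves the claim. In particular $R$ is divisible.

It now suffices to decompose the union of $Y$, which we may assume non-empty, with some even set of wedges.

\textbf{STEP 2: reduction to one closed walk.} A \emph{fan} on distinct vertices $y_1,\dots,y_r$, where $r\in\{3,6\}$, consists of a block $\{v_0,v_1,v_2\}$ and of the paths $v_j\to y_j\to v_{j-1}$ for $1\leq j\leq r$. Equivalently, it consists of the paths
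\begin{equation}\label{eq:fan}
y_{j+1}\to v_j\to y_j\qquad (j\in\Z_r).
\end{equation}
Fans will be placed by Lemma \ref{lem:greedy}, with the lists given by Lemma \ref{lem:res}(3) and with $\Lambda=O(\log^2n)$. In this way each fan uses an even set of reservoir wedges. A fan with $r=3$ is a closed walk of length $6$. Taking for $y_3$ a new vertex (a block with no earlier neighbors), we can make it pass through any two prescribed points.

List representatives of the $m$ orbits and add such a closed walk through each two consecutive ones. Together with $Y$, they form a divisible set whose quotient by $G$ is a connected balanced digraph. An Euler tour of the quotient lifts to a walk from $z$ to $gz$ for some $g\in G$. We may take $g\in G'$: for $d=1$ this is the condition on voltages, and for $d>1$ it follows from $G=G'C$.

Write $g^{-1}$ as a product of $O(\log n)$ commutators. For each of the two entries $h$ of each commutator, add a fan with $r=3$ through $z$ and $hz$. It splits into a walk from $z$ to $hz$ and a translate of a walk from $z$ to $h^{-1}z$. (If $hz=z$, we use two empty walks instead.) A walk from $z$ to $g_1z$, followed by the image under $g_1$ of a walk from $z$ to $g_2z$, ends at $g_1g_2z$. Concatenating in this way, we obtain a \emph{closed} walk $W$ in $K_n$ that uses exactly one dart from each orbit of $Y$ and of the added fans. Its length $\ell$ is a multiple of $3$.

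In this step Lemma \ref{lem:greedy} is used with $\beta=O(n^{-1}\log n)$, so the added fans are $\tilde O(n^{-1/2})$-bounded. Thus $W$ visits each orbit $O(n^{1-b})$ times, and each list retains at least $p^6n/2$ members when we discard those that involve a wedge already used.

\textbf{STEP 3: filling the walk.} We describe an abstract configuration. Start with a directed cycle of $\ell$ roots, mapped to the successive points of $W$. If $y_j\to y_{j+1}$ is a dart of the current cycle, it forms a triangle with the path \eqref{eq:fan}. Hence we have the following moves, each of which adds a fan and removes some triangles.
\begin{itemize}
\item[1)] With $r=3$ and $y_3$ new, replace a dart $y_1\to y_2$ by $y_1\to v_0\to y_3\to v_2\to y_2$.
\item[2)] With $r=3$, replace a path $y_1\to y_2\to y_3$ by $y_1\to v_0\to y_3$.
\item[3)] With $r=6$, replace a path $y_1\to\dots\to y_6$ by $y_1\to v_0\to y_6$.
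\end{itemize}
Apply move (1) to every dart of the initial cycle, and then move (2) with each root as $y_2$. Now the cycle contains no roots. While its length $\ell'$ is at least $6$, apply move (3) to $\lfloor(\ell'-1)/5\rfloor$ consecutive paths. The length remains a positive multiple of $3$, so after $O(\log n)$ rounds the cycle is a triangle, which we also remove.

The edges of the fans form a graph with $O(\ell)$ vertices and maximum degree $O(\log n)$. Two roots adjacent to the same block are consecutive on $W$, so their images differ. Lemma \ref{lem:greedy} applies with $\beta=O(n^{-b})$ and $\kappa=p^6/2=n^{-3b/10}/2$. The translates of the removed triangles decompose the union of $Y$ with an even set of wedges. Each of these triangles has its darts in different orbits, and at most one of them in $Y$.
\end{proof}

\section{The Construction}
We treat two settings together. In the \emph{plain} setting all darts are black, and we put $\theta=1$. In the \emph{colored} setting $n$ and $|G|$ are odd, opposite darts must receive opposite colors, and we put $\theta=1/2$. Colorings are always invariant and triangles are always monochromatic. Thus the colored setting produces biembeddings.

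Fix $0<\delta<1/2$ and put $b=\delta/3000$. Take a seed $\cS$. In the colored setting $f\neq 1$, so we can color its orbits in such a way that the number of orbits of each color is congruent to $N/2$ modulo $3$. For each color $c$, take a set $R_c$ from Proposition \ref{prop:abs} that avoids the edges used before, and give its darts the color $c$. Let $R$ be the union of the sets $R_c$.

We first build a packing that will allow us to merge the cycles of $\rho$ at the very end.

\begin{prop}\label{prop:switch}
There is an acyclic, invariant, $o(1)$-bounded packing $\cP_0\supseteq\cS$ that covers no dart of $R$ and no self-paired dart, and has the following property.

Consider an invariant decomposition of all the darts that contains $\cP_0$ and has no short triangles outside $\cS$. Suppose that every cycle of $\hat\rho$ contains $[x]$ or $[\bar x]$ for some $x\in R$. Then, by replacing some black triangles of $\cP_0$ with other black triangles, we obtain an invariant triangular embedding.
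\end{prop}
\begin{proof}
\textbf{STEP 1: switches.} A \emph{switch} consists of three disjoint pairs of vertices $V_0,V_1,V_2$ and of the twelve black darts from $V_j$ to $V_{j+1}$, $j\in\Z_3$. Its eight triangles are the faces of an octahedron, and they split into two decompositions of these darts. We put one of them in the packing, and to \emph{flip} the switch is to replace it with the other one. At each vertex the switch has a \emph{corner}: two entering darts $y,y'$ and two leaving darts $x,x'$, with arcs $\bar y\to x$ and $\bar y'\to x'$. After a flip the arcs are $\bar y\to x'$ and $\bar y'\to x$.

Fix a representative $v$ of each orbit of points. Since $R$ is balanced, there is $k=k_v\geq 1$ such that $R$ has $k$ orbits with tail in the orbit of $v$ and $k$ orbits with head there. Represent them by darts $x_1,\dots,x_k$ leaving $v$ and $y_1,\dots,y_k$ entering $v$.

Take $\sum_vk_v$ copies of $K_7$ minus an edge, called \emph{beads}, and arrange them cyclically. Join consecutive beads by one edge, in such a way that the resulting graph is $6$-regular. We call the edges of this graph \emph{tracks}, and those between beads \emph{main tracks}. For each node of this graph we form a switch whose six vertices are the tracks at that node. Assign $k_v$ main tracks to each $v$, as roots with image $v$, and add the switches freely. This is possible because the roots are independent and no other vertex is adjacent to two of them. Each track is now a point carrying two corners.

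\textbf{STEP 2: caps and links.} For every dart $x=(u,u')$ of $R$ or of a switch, freely add a triangle $(u',u,w_x)$, the \emph{cap} of $x$. It covers $\bar x$ and gives the arcs $x\to(u,w_x)$ and $(u',w_x)\to\bar x$.

Let $x$ leave and $y$ enter the same point $u$, both being capped. To \emph{link} $x$ to $y$ is to freely add vertices $w_1,\dots,w_r$ and the triangles
$$(w_{j-1},u,w_j)\quad(1\leq j\leq r+1),\qquad\text{where } w_0=w_x,\ w_{r+1}=w_y.$$
We call $u$ the \emph{center} of the link. The link creates a path of $\rho$ from $x$ to $\bar y$. We take $r=2$ if $x$ and $y$ have the same color and $r=3$ otherwise, so that in the colored setting its triangles can be colored alternately. The only darts on old edges that it covers are $(w_x,u)$ and $(u,w_y)$. Hence each orbit may be used once as $x$ and once as $y$.

At every track, link the two leaving darts of one corner to the two entering darts of the other. This produces two paths of $\rho$, the \emph{strands} of the track, each of which begins with an arc of the first corner and ends with an arc of the second. Finally, let $\tau_1,\dots,\tau_k$ be the main tracks at $v$, with indices modulo $k$. Using three more links for each $j$, form a path $P_j$ of $\rho$ that starts at $x_j$, runs through the second strand of $\tau_{j-1}$ and the first strand of $\tau_j$, and ends at $\bar y_j$.

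Let $\cP_0$ consist of $\cS$, the switches, the caps and the links. It is $o(1)$-bounded. To see that it is acyclic, note that a cycle of $\rho$ can only use edges that are covered twice. This rules out the arcs of $\cS$ and, since the edges $w_{j-1}w_j$ are covered once, the arcs of a link away from its center. It also rules out the arc of a cap at $w_x$, which can only be followed by an arc of the previous kind. Every other arc lies on a translate of some $P_j$, or on a translate of a strand of a track that is not main, extended by one arc of a cap at each end. All these paths start at uncovered darts.

\textbf{STEP 3: merging the cycles.} Consider a decomposition as in the statement, and flip all the switches of some set of beads, together with their translates. The two strands of a track still use the same darts altogether, and have the same first darts. Their last darts are interchanged exactly when one of the two switches of the track is flipped and the other is not. We then call the track \emph{crossed}. Only main tracks are crossed and, as the beads are arranged cyclically, every set of main tracks of even size can be obtained as the set of crossed tracks.

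Suppressing the inner darts of the strands does not change the number of cycles. After this suppression, the effect of the flips on $\hat\rho$ is to compose it with the transpositions of the last darts of the crossed tracks.

By hypothesis, before the flips every cycle of $\hat\rho$ at the orbit of $v$ contains one of the paths $P_j$. Form a graph on these cycles in which $\tau_j$ joins the cycles containing $P_j$ and $P_{j+1}$. It is connected, and we choose a spanning tree. Crossing the tracks of the tree merges all these cycles into one. Over all $v$, the number of tracks to be crossed is the number of cycles of $\hat\rho$ minus $m$. This is even by Lemmas \ref{lem:id}(2) and \ref{lem:par}. So we can flip switches in such a way that $\hat\rho$ has exactly one cycle for each orbit of points.

At a point with trivial stabilizer, $\rho$ is then a single cycle. The short triangles are still those of $\cS$. By Lemma \ref{lem:id}(3), Lemma \ref{lem:str} and the definition of a seed, the holonomy of the cycle at $z$ generates $C$. Hence $\rho$ is a single cycle at $z$ too.
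\end{proof}

The self-paired edges are $\varepsilon$-bounded. We freely add one triangle on each of the $e$ orbits of self-paired darts; by Lemma \ref{lem:greedy} this can be done in at least $(n/4)^e$ ways. Let $\cP\supseteq\cP_0$ be the resulting packing. It is acyclic, because each new arc involves an edge that is covered only once.

An edge is \emph{touched} if one of its darts is in $R$ or is covered by $\cP$. The touched edges are $O(\sqrt\varepsilon)$-bounded. In the colored setting, where $e=0$, they are $o(1)$-bounded. A dart is \emph{free} if it is neither in $R$ nor covered by $\cP$.

\begin{lem}\label{lem:col}
The darts on the untouched edges can be colored so that:
\begin{itemize}
\item[1)] for each color $c$, the set $F_c$ of the free darts of color $c$ is divisible,
\item[2)] given $k\leq 6$ distinct points $u_j$ and colors $c_j$, there are $(\theta^k+O(\sqrt\varepsilon))n$ points $w$ such that the edges $u_jw$ are untouched and lie in different orbits, and each $(u_j,w)$ has color $c_j$.
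\end{itemize}
\end{lem}
\begin{proof}
For (1), it is enough that the darts of each color not covered by $\cS$ form a divisible set. If $G$ is semiregular, the voltages of all the orbits not covered by $\cS$ sum to $\sigma(\iota)-\sum\tilde a_j$. This is zero, since the definition of a seed forces both terms to vanish. In the plain setting the lemma now follows from Lemma \ref{lem:gen}.

In the colored setting, choose the black direction of each untouched orbit of edges independently and uniformly. By Lemma \ref{lem:gen} and McDiarmid's inequality we may assume that (2) holds, and that the black in-degree and out-degree of each point differ by $o(n)$. In the quotient these differences are even, since $n$ and $|G|$ are odd, and their sum is zero. They can therefore be removed by reversing black paths of length $2$ on untouched edges, going from orbits with excess out-degree to orbits with excess in-degree. By (2) and Lemma \ref{lem:greedy}, these paths can be chosen on different orbits of edges forming an $o(1)$-bounded set. So (2) is preserved.

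If $G$ is semiregular, let $\alpha$ be the total voltage of the black orbits not covered by $\cS$. As $|G|$ is odd, $\alpha=2\tilde g$ for some $g\in G$. Reverse a black walk of length $3$ from $z$ to $gz$ whose edges are untouched and lie in different orbits. This preserves balance and makes the total black voltage zero, and hence also the white one. Finally, the numbers of orbits are multiples of $3$ by our coloring of $\cS$.
\end{proof}

A triangle is \emph{usable} if its darts are free and have the same color, its edges lie in different orbits, and at most one of them is touched.

\begin{lem}\label{lem:frac}
The usable triangles have invariant weights in $[0,5/n]$ such that the triangles through each free dart have total weight $1$.
\end{lem}
\begin{proof}
Fix a color $c$. We identify a walk with the sum of its darts, and we write $\partial$ for the linear map that sends a triangle to the sum of its darts. Below, new points are chosen one at a time, uniformly among those for which the required darts have color $c$ and lie on untouched edges and the other stated conditions hold. By Lemma \ref{lem:col}(2) there are always at least $n/100$ choices.

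Let $W$ be a closed walk in $F_c$ of length $\ell\leq 7$. Choose a usable triangle $T$ disjoint from it. Let $(u_j)$ be $W$ traversed three times and let $(u'_j)$ be $T$ traversed $\ell$ times, where $j\in\Z_{3\ell}$. Choose distinct new points $w_j$ such that all the triangles in the identity below are usable; each $w_j$ has at most six earlier neighbors. Then
$$3W=\ell\,\partial T+\partial\sum_j\big[(u_j,u_{j+1},w_j)-(u_j,w_{j-1},w_j)-(u'_j,u'_{j+1},w_j)+(u'_j,w_{j-1},w_j)\big].$$

Now let $x=(u,v)\in F_c$ and choose a uniform point $o$. For any points $y,y'$, let $P(y,y')$ be a random walk of length $3$ from $y$ to $y'$, with inner points different from $y$ and $y'$, whose distribution depends only on $y$ and $y'$. Apply the identity to the closed walks $x+P(v,o)+P(o,u)$ and $P(u,o)+P(o,u)$, subtract, and take expectations. We obtain a real combination $K_x$ of usable triangles with
$$\partial K_x=x+Q(v)-Q(u),\qquad\text{where } Q(y)=\mathbb{E}\,P(y,o).$$
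Every vertex of the construction other than $u$ and $v$ takes each value with conditional probability at most $100/n$. So a triangle with exactly $j$ points in $\{u,v\}$ has coefficient $O(n^{j-3})$ in $K_x$. Consequently, for a fixed triangle, the absolute values of its coefficients in all the $K_x$ sum to $O(1/n)$.

Let $\omega_0$ give weight $1/(\theta^2n)$ to every usable triangle of color $c$, and put $\xi=1_{F_c}-\partial\omega_0$. By Lemma \ref{lem:col}, $|\xi(x)|=O(\sqrt\varepsilon)$, and at each point $\xi$ has the same sum over the entering and the leaving darts. Hence the terms $Q$ cancel in $\sum_x\xi(x)\partial K_x$, and $\omega=\omega_0+\sum_x\xi(x)K_x$ satisfies $\partial\omega=1_{F_c}$. Its weights are $(\theta^{-2}+O(\sqrt\varepsilon))/n$. Averaging over $G$ makes them invariant.
\end{proof}

We will use the following special case of a theorem of Ehard, Glock and Joos.

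\begin{thm}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:egj}
Let $\zeta=1/1600$ and let $\Delta$ be sufficiently large. Let $H$ be a $4$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\zeta^2})$ edges. Given at most $\exp(\Delta^{\zeta^2})$ functions $\omega:E(H)\to[0,\infty)$, each with $\omega(E(H))\geq\Delta^{3/2}\max\omega$, there is a matching $\cM$ such that $\omega(\cM)=(1\pm\Delta^{-\zeta})\,\omega(E(H))/\Delta$ for all of them.
\end{thm}

\begin{lem}\label{lem:nib}
There are at least $n^{(1-\delta)(N/3-e)-o(N)}$ invariant packings $\cM$ of usable triangles such that $\cP\cup\cM$ is acyclic and the free darts not covered by $\cM$ are $n^{-b}$-bounded.
\end{lem}
\begin{proof}
The partial permutation $\hat\rho$ of $\cP$ splits the orbits of darts into maximal paths, which may be single orbits. For a free dart $x$, let $I(x)$ be the path that starts at $[x]$ and $J(x)$ the one that ends at $[\bar x]$. Give each path an independent uniform \emph{level} in $\{1,\dots,L\}$, where $L=\lceil n^{\delta/10}\rceil$. Call a usable triangle \emph{ascending} if, whenever its dart $x$ is followed by $y$, the level of $I(y)$ is one more than the level of $J(x)$. Adding a packing of ascending triangles to $\cP$ cannot create a cycle.

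If the edge of $x$ is untouched, then $I(x)$ and $J(x)$ are the single orbits $[x]$ and $[\bar x]$. Hence the six paths of a usable triangle are distinct, except that possibly $I(y)=J(y)$ for one dart $y$. Condition on the levels of $I(x)$ and $J(x)$. A usable triangle through $x$ is then ascending with probability at most $L^{-3}$. If both levels lie in $\{3,\dots,L-2\}$, in which case we call $x$ \emph{typical}, the probability is at least $L^{-3}-L^{-4}$. The total weight of the ascending triangles through $x$ depends on $O(n)$ further levels, each of which changes it by $O(1/n)$. By McDiarmid's inequality, with high probability it is within $L^{-4}$ of its conditional mean for every $x$.

Now retain each orbit of ascending triangles independently, with probability $n^\delta$ times its weight. Let $H$ be the hypergraph whose vertices are the orbits of free darts and whose edges are the retained orbits. We add a private fourth vertex to each edge, so that there are no repeated edges. The codegrees are at most $12$. Put $\Delta=n^\delta(L^{-3}+2L^{-4})$, which has order $n^{7\delta/10}$. By Chernoff's inequality, with high probability:
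\begin{itemize}
\item[1)] all degrees are at most $\Delta$,
\item[2)] the orbits of typical darts have degree $(1-O(1/L))\Delta$,
\item[3)] among the free orbits with tail in any given orbit of points, all but a fraction $O(1/L)$ are typical.
\end{itemize}
Apply Theorem \ref{thm:egj} with one function for each orbit of points, which counts the darts of a triangle with tail in that orbit. We obtain a packing $\cM$ that leaves $O((L^{-1}+\Delta^{-\zeta})n)=o(n^{1-b})$ free darts with any given tail. The uncovered free darts are balanced, so they are $n^{-b}$-bounded.

There are $N-3e-o(N)$ orbits of free darts. Hence a packing with the properties in the statement has $N/3-e-o(N)$ orbits, and it is entirely retained with probability at most $(5n^{\delta-1})^{N/3-e-o(N)}$. Since some such packing is retained with probability at least $1/2$, the bound follows.
\end{proof}

\begin{thm}\label{thm:lower}
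Let $G$ be admissible with $s(G)\leq\varepsilon n$. Then there are at least $n^{(1/3-o(1))N}$ triangular embeddings $\Pi$ of $K_n$ with $G\leq\Aut^+(\Pi)$. If $n$ and $|G|$ are odd, the same bound holds for triangular biembeddings.
\end{thm}
\begin{proof}
Take $\cM$ from Lemma \ref{lem:nib}. For each color $c$, the darts of $F_c$ that it leaves uncovered form a divisible, $n^{-b}$-bounded set $Y_c$. Decompose $R_c\cup Y_c$ by Proposition \ref{prop:abs}. Together with $\cP\cup\cM$, this gives an invariant decomposition of all the darts into monochromatic triangles, with no short triangles outside $\cS$.

As $\cP\cup\cM$ is acyclic, every cycle of $\rho$ contains an arc $\bar x\to y$ coming from one of the last triangles. At least one of $x$ and $y$ belongs to $R$. So Proposition \ref{prop:switch} turns the decomposition into an invariant triangular embedding, which is a biembedding in the colored setting.

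This embedding contains $\cP\setminus\cP_0$ and $\cM$. It determines the former, and it determines the latter up to $2^N$ possibilities. We thus obtain at least
$$2^{-N}(n/4)^e\,n^{(1-\delta)(N/3-e)-o(N)}\geq n^{(1-\delta)N/3-o(N)}$$
embeddings. Since $\delta$ is arbitrary and $\varepsilon$ does not depend on it, the theorem follows.
\end{proof}

\section{Non-isomorphic embeddings}
It remains to show that few of these embeddings have further automorphisms, and that few of them are isomorphic to each other.

\begin{lem}\label{lem:upper}
Let $G$ be admissible. There are at most $7^Nn^{N/3}$ triangular embeddings $\Pi$ with $G\leq\Aut^+(\Pi)$, and at most $n^{N/4}$ of them have $\Aut(\Pi)\neq G$.
\end{lem}
\begin{proof}
To describe $\Pi$, repeatedly take the first uncovered dart and specify the orbit of its triangle. The triangle is either one of at most six short ones, or one of at most $n$ others. There are at most $N$ steps, and the second alternative occurs at most $N/3$ times. This gives the first bound.

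The same count applies to a group that has prescribed orientation reversing elements. Indeed, let such an element $\gamma$ act on the darts by $(u,v)\mapsto(\gamma v,\gamma u)$. The resulting action preserves the triangles of $\Pi$ and, by Proposition \ref{prop:rev}, it is free. Hence a given $\gamma\notin G$ is an automorphism of at most $2\cdot7^{N/2}n^{N/6}$ of our embeddings. It is therefore enough to show that there are at most $n^{N/20}$ possibilities for $\gamma$.

If $|G|\leq n/20$, then $n!\leq n^{n-1}\leq n^{N/20}$. Suppose that $|G|>n/20$. By Propositions \ref{prop:nec} and \ref{prop:rev} we have $|\Aut(\Pi)|\leq 6n$, so $G$ has index at most $120$ in $\Aut(\Pi)$. Its core $H$ has bounded index too, and hence it has $O(1)$ orbits on $\Omega$. Now $\gamma$ normalizes $H$. So it is determined by $O(\log n)$ elements of $G$ that generate $H$, by their conjugates under $\gamma$, and by the image of one point of each orbit of $H$. This leaves $n^{O(\log n)}\leq n^{N/20}$ possibilities.
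\end{proof}

\begin{thm}\label{thm:main}
There are absolute constants $\varepsilon>0$ and $n_0$ such that, for every permutation group $G$ of degree $n\geq n_0$ with $s(G)\leq\varepsilon n$, the following are equivalent:
\begin{itemize}
\item[a)] $G\leq\Aut^+(\Pi)$ for some triangular embedding $\Pi$ of $K_n$,
\item[b)] $G=\Aut^+(\Pi)=\Aut(\Pi)$ for some triangular embedding $\Pi$ of $K_n$,
\item[c)] $G$ is admissible.
\end{itemize}
In this case, almost all the embeddings in $(a)$ satisfy $(b)$, and the number of non-isomorphic embeddings satisfying $(b)$ is
$$n^{(1/3+o(1))\,n^2/|G|},$$
uniformly in $G$.
\end{thm}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{prop:nec}. Assume (c). By Theorem \ref{thm:lower} and Lemma \ref{lem:upper}, there are $n^{(1/3+o(1))N}$ embeddings as in (a), and all but $n^{N/4}$ of them satisfy (b).

An isomorphism between two embeddings satisfying (b) normalizes $G$. As in the previous proof, the normalizer of $G$ in the symmetric group has order at most $n^{m+O(\log n)}$. This is $n^{o(N)}$, because $m\leq 6N/(n-1)$.
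\end{proof}

\begin{thm}\label{thm:bi}
There is an absolute constant $n_0$ such that, for every permutation group $G$ of degree $n\geq n_0$, the following are equivalent:
\begin{itemize}
\item[a)] $G$ is a group of color-preserving automorphisms of a triangular biembedding of $K_n$,
\item[b)] $G$ is the full automorphism group of a triangular biembedding of $K_n$ and preserves its colors,
\item[c)] $n\equiv 3,7\pmod{12}$, $|G|$ is odd, and $G$ is admissible.
\end{itemize}
In this case, almost all the biembeddings in $(a)$ satisfy $(b)$, and the number of non-isomorphic biembeddings satisfying $(b)$ is $n^{(1/3+o(1))n^2/|G|}$.
\end{thm}
\begin{proof}
Propositions \ref{prop:nec} and \ref{prop:rev} show that (a) implies (c). A group of odd order has $s(G)=1$, and it preserves the colors of any biembedding on which it acts. So we can repeat the previous proof, using the second part of Theorem \ref{thm:lower}.
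\end{proof}

We conclude with some applications.

\begin{cor}
Every finite group is the full automorphism group of a triangular embedding of $K_n$ for infinitely many $n$. A finite group is the color-preserving automorphism group of a triangular biembedding of some $K_n$ with $n\geq 16$ if and only if its order is odd.
\end{cor}
\begin{proof}
Let $G$ act semiregularly with a large number $m$ of orbits, so that $s(G)\leq|G|\leq\varepsilon n$. If $12\mid m$, this action is admissible. If $|G|$ is odd and $m\equiv 3|G|\pmod{12}$, it is admissible and $n\equiv 3\pmod{12}$. Now apply Theorems \ref{thm:main} and \ref{thm:bi} and Proposition \ref{prop:rev}.
\end{proof}

\begin{cor}\label{cor:trans}
Let $n\equiv 3,7\pmod{12}$ be sufficiently large. The vertex-transitive full automorphism groups of the triangular embeddings of $K_n$ are exactly:
\begin{itemize}
\item[a)] for $n\equiv 7\pmod{12}$, all the regular groups of degree $n$ and all the Frobenius groups of degree $n$ and order $3n$,
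\item[b)] for $n\equiv 3\pmod{12}$, all the regular groups of degree $n$, except those with $E\cong\Z_3$ and those with $E\cong\Z_3^2$ and $E\cap G'=1$.
\end{itemize}
Each of them is the full automorphism group of a triangular biembedding.
\end{cor}
\begin{proof}
Such a group preserves the orientation by Proposition \ref{prop:rev}, so it is admissible. If $d$ were even, \eqref{eq:e} would give $e=N$. Then $\hat\rho=\hat\varphi$ would be a single cycle of length $N\leq 3$, which is impossible for large $n$. Hence $d\in\{1,3\}$, and $d=3$ requires $n\equiv 1\pmod 3$. Theorem \ref{thm:bi} gives the result.
\end{proof}

\begin{cor}
For sufficiently large $n$, the graph $K_n$ has a vertex-transitive triangular embedding if and only if either $n\equiv 0,4,7\pmod{12}$, or $n\equiv 3\pmod{12}$ and $n$ is divisible by $27$ or by a prime power $q>1$ with $q\equiv 1\pmod 3$.
\end{cor}
\begin{proof}
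In the five cases listed, we apply Theorem \ref{thm:main} to the regular actions of
$$A_4\times\Z_{n/12},\quad \Z_2^2\times\Z_{n/4},\quad\Z_n,\quad\Z_3^3\times\Z_{n/27},\quad(\mathbb{F}_q\rtimes\Z_3)\times\Z_{n/(3q)}$$
respectively, where $\Z_3$ acts on $\mathbb F_q$ through the cube roots of unity. These groups are admissible and have $s(G)=O(1)$.

Conversely, let $n\equiv 3\pmod{12}$ have neither kind of divisor, and let $G$ have order $n$. A Sylow $3$-subgroup $P$ has order $3$ or $9$, so it is abelian and $|\Aut(P)|$ has no prime factor above $3$. By Burnside's transfer theorem, $P$ has a normal complement $H$. Every Sylow subgroup of $H$ has prime order congruent to $2$ modulo $3$. For each prime, $P$ normalizes one of these subgroups, because their number is prime to $3$, and so it centralizes it. Hence $G=P\times H$, and $G$ is one of the exceptions of Corollary \ref{cor:trans}(b).
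\end{proof}

\begin{rem}\label{rem:limits}
The hypothesis on $s(G)$ cannot be removed from Theorem \ref{thm:main}. Indeed, let $G\leq\Aut^+(\Pi)$ be regular. The $(N-i)/2$ transpositions of $\hat\iota$ must connect the cycles of $\hat\varphi$, of which there are at least $N/3$, and therefore $i\leq(n+5)/3$. This excludes the admissible groups $\Z_2^{2k}$ for $k\geq 2$.

We have not classified the groups with $s(G)>\varepsilon n$; they have even order and fewer than $6/\varepsilon$ orbits. Nor have we classified the groups containing an element that reverses the orientation (for $n$ even) or that interchanges the colors of a biembedding. Finally, our proof gives no information on existence for small $n$.
\end{rem}

\end{document}
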